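\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Qed}{\rule{2.5mm}{3mm}}
\newenvironment{proof}{\noindent{\sc Proof. }}{\hfill$\Qed$\medskip}
\newenvironment{proofof}[1]{\noindent{\sc Proof of #1. }}{\hfill$\Qed$\medskip}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\F}{{\cal F}}
\newcommand{\I}{{\cal I}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

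\begin{center}
{\bf\large THE INTERSECTION DENSITIES OF TRANSITIVE GROUPS OF DEGREE $pq$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The intersection density of a transitive group is the largest size of a set of its elements, any two of which agree at some point, divided by the order of a point stabilizer. Let $p>q$ be odd primes. Hujdurovi\'c, Kutnar, Kuzma, Maru\v si\v c, Miklavi\v c and Orel used cyclic codes to construct groups of degree $pq$ with density $q$. We determine the density of every transitive group of degree $pq$, except for primitive groups with socle $\PSL(2,p)$, $p=2q-1$, for which we give an upper bound. Outside this family, the groups of density greater than $1$ are certain explicit solvable groups built from cyclic codes, and their densities have the form $q/e$. It follows that, for all $p$ and $q$, density $q$ occurs in degree $pq$ if and only if one specified irreducible cyclic code has no word of weight $p$. We also prove the conjectures of Behajaina, Maleki and Razafimahatratra for all imprimitive groups of degree $pq$, and answer a question of Meagher on degree $3p$.
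\end{abstract}

\begin{quotation}
\noindent{\em Keywords:} intersection density, transitive permutation group, cyclic code, ratio bound.

\noindent{\em Math. Subj. Class.:} 05C25, 20B25, 20C33, 94B15.
\end{quotation}

\section{Introductory remarks}
\label{sec:intro}

The letters $p$ and $q$ are reserved for odd primes with $p>q$.

Let $G$ be a transitive permutation group on a finite set $V$. A set $\F\subseteq G$ is {\em intersecting} if for all $g,h\in\F$ the element $g^{-1}h$ has a fixed point, that is, it is not a {\em derangement}. The {\em intersection density} of $G$, introduced in \cite{LSP}, is
$$
\rho(G)=\max\{|\F|/|G_v| \colon \F\subseteq G \textrm{ is intersecting}\},
$$
where $G_v$ is a point stabilizer. Since $G_v$ is intersecting, $\rho(G)\ge1$. We write $\I_n$ for the set of densities of transitive groups of degree $n$, and $I(n)$ for its maximum.

It was conjectured in \cite{MRS} that $I(pq)=1$. Hujdurovi\'c, Kutnar, Kuzma, Maru\v si\v c, Miklavi\v c and Orel \cite{HKK} disproved this. Call a word of a code {\em full} if none of its entries is zero. They showed that a nonzero cyclic code of length $p$ over $\FF_q$ without full words gives a group of degree $pq$ and density $q$, and that such a code exists when $p=(q^k-1)/(q-1)$. Further codes of this kind were found by Li and Yuan \cite{LY1,LY2}, including ternary ones for infinitely many $p$. Behajaina, Maleki and Razafimahatratra \cite{BMR} proved that $q/k\in\I_{pq}$ if $p=(q^k-1)/(q-1)$ and $k<q$, obtained a partial converse to the construction of \cite{HKK}, and proposed the following.

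\begin{conjecture}
\label{conj}
{\rm\cite{BMR}} Let $G$ be transitive of degree $pq$.
\begin{enumerate}[(i)]
\itemsep=0pt
\item If $G$ is quasiprimitive, then $\rho(G)=1$.
\item Suppose that $G$ has a unique block system, that its blocks have size $q$, and that the action on them is not faithful. If this action is doubly transitive, then $\rho(G)=1$. If it induces a subgroup of $\AGL(1,p)$ of order $pk$, then $\rho(G)=1$ or $\rho(G)=q/e$ for a divisor $e\le q$ of $k$.
\end{enumerate}
\end{conjecture}

Razafimahatratra \cite{Raz} proved (i) for the primitive groups outside the list in Proposition~\ref{pro:prim} below. Meagher asked whether $\I_{3p}\subseteq\{1,\frac32,3\}$. This was confirmed in \cite{MR} for groups that are not quasiprimitive, provided that $p$ is not a Fermat prime.

Our results use the following extension of the construction in \cite{HKK}. Let $C$ be a nonzero cyclic code over $\FF_q$ with coordinates indexed by $\FF_p$. Let $L\le\FF_q^*\times\FF_p^*$ be such that the {\em multiplier} $j\mapsto mj$ preserves $C$ whenever $(\lambda,m)\in L$. The permutations
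\begin{equation}
\label{eq:GCL}
(i,j)\mapsto(\lambda i+c_j,\ mj+b),\qquad (\lambda,m)\in L,\quad \mathbf c\in C,\quad b\in\FF_p,
\end{equation}
form a transitive group $G(C,L)$ on $\FF_q\times\FF_p$. Put $e(L)=|\{m\colon(1,m)\in L\}|$. The groups of \cite{HKK} are those with $L=1$.

For a divisor $e$ of $p-1$, let $T_e\le\FF_p^*$ be the subgroup of order $e$. Fix a primitive $p$-th root of unity $\zeta$ over $\FF_q$. Let $C_e$ be the cyclic code of length $p$ whose parity-check polynomial has the roots $\zeta^{-s}$, $s\in\la q\ra T_e$. In particular, $C_1$ is irreducible.

We prove the following two theorems.

\begin{theorem}
\label{the:main}
Let $G$ be a transitive group of degree $pq$. Then one of the following holds.
\begin{enumerate}[(i)]
\itemsep=0pt
\item $\rho(G)=1$.
\item $G$ is permutation isomorphic to some $G(C,L)$, where $C$ has no full word and $e(L)<q$. Every such group has density $q/e(L)$.
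\item $p=2q-1\ge13$, $G$ is primitive with socle $\PSL(2,p)$, and $\rho(G)\le(q-1)/2$.
\end{enumerate}
\end{theorem}

\begin{theorem}
\label{the:main2}
We have $I(pq)=q$ if and only if $C_1$ has no full word. Moreover, unless $p=2q-1\ge13$,
$$
\I_{pq}=\{1\}\cup\{q/e\colon e\mid p-1,\ e<q,\ C_e\textrm{ has no full word}\},
$$
and in particular $I(pq)\in\{1,q\}$. For all $p$ and $q$, the right-hand side is the set of densities of imprimitive groups of degree $pq$.
\end{theorem}

\begin{corollary}
\label{cor:3p}
For every prime $p\ge5$ the set $\I_{3p}$ is $\{1\}$, $\{1,3\}$ or $\{1,\frac32,3\}$. All three possibilities occur.
\end{corollary}

Thus the sufficient condition of \cite{HKK} for density $q$ to occur is also necessary, and Meagher's question has an affirmative answer. Conjecture~\ref{conj}(ii) is true, and Conjecture~\ref{conj}(i) is true except possibly in case (iii) of Theorem~\ref{the:main}. We do not determine the density in that case (see Remark~\ref{rem:open}). The proofs depend on the classification of finite simple groups through the results quoted in Section~\ref{sec:pq}.

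Section~\ref{sec:pq} divides the groups of degree $pq$ into classes. Sections~\ref{sec:codes} and~\ref{sec:nonsolv} deal with the imprimitive groups, and Section~\ref{sec:prim} with the primitive ones. The main results are deduced in Section~\ref{sec:proofs}.

\section{Hierarchy of transitive groups of degree $pq$}
\label{sec:pq}

We begin with three known results.

\begin{proposition}
\label{pro:known}
Let $G$ be transitive of degree $pq$.
\begin{enumerate}[(i)]
\itemsep=0pt
\item {\rm\cite[Lemma~6.5]{MRS}} If $H\le G$ is transitive, then $\rho(G)\le\rho(H)$.
\item {\rm(Clique-coclique bound \cite{GM})} If $G$ contains $pq$ elements no two of which agree at a point, for instance a regular subgroup, then $\rho(G)=1$.
\item {\rm\cite[Proposition~2.1]{HKK}} If a transitive subgroup of $G$ has blocks of size $p$, then $\rho(G)=1$.
\end{enumerate}
\end{proposition}

\begin{proposition}
\label{pro:prime}
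{\rm(Burnside; see also \cite{Gur})} A transitive group of prime degree $p$ is either solvable, and then a subgroup of $\AGL(1,p)$, or has a doubly transitive simple socle. This socle is $A_p$, or $\PSL(2,11)$ or $M_{11}$ with $p=11$, or $M_{23}$ with $p=23$, or $\PSL(d,r)$ acting (up to an automorphism) on the $p=(r^d-1)/(r-1)$ points of a projective space.
\end{proposition}

In the last case $d$ is prime and $\gcd(d,r-1)=1$, so $\PSL(d,r)=\SL(d,r)$. If $d=2$, then $r$ is even.

\begin{proposition}
\label{pro:prim}
{\rm(\cite{Raz}, using \cite{MS,MST})} If $G$ is primitive of degree $pq$ and $\rho(G)>1$, then its socle is one of the following.
\begin{enumerate}[(a)]
\itemsep=0pt
\item $\Omega^\varepsilon(2d,2)$ acting on singular points, where $d\ge4$, $\varepsilon=\pm1$, $p=2^d-\varepsilon$ and $q=2^{d-1}+\varepsilon$.
\item $\PSL(2,q^2)$ acting on the cosets of $\PGL(2,q)$, where $q\ge5$ and $p=(q^2+1)/2$.
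\item $\PSL(2,p)$, $p=2q-1\ge13$, acting on the cosets of a dihedral subgroup of order $p-1$ or, if $p=61$, on the cosets of $A_5$.
\end{enumerate}
\end{proposition}

(The values $d=3$ in (a) and $q=3$ in (b) give $\PSL(4,2)$ of degree $35$ and $A_6$ of degree $15$, which are settled in \cite{Raz}.)

For a function $w$ and a character $\varphi$ of a group $G$, put $\varphi(w)=\sum_{g}w(g)\varphi(g)$. If $w$ is a probability distribution, this is an average of $\varphi$. We use the weighted ratio bound of Delsarte and Hoffman (see \cite{GM}) in the following form.

\begin{lemma}
\label{lem:ratio}
Let $G$ be transitive of degree $n$. Let $w$ be a real class function supported on derangements, with $\sum_g w(g)=n-1$. If $\mathrm{Re}\,\varphi(w)\ge-\varphi(1)$ for every nontrivial irreducible character $\varphi$, then $\rho(G)=1$.
\end{lemma}

\begin{proof}
Let $a$ be the sum of $w$ and the indicator function of the identity. Then $a=|G|^{-1}\sum_\varphi(\varphi(1)+\varphi(w))\overline\varphi$. For an intersecting set $\F$ we have $\sum_{g,h\in\F}a(g^{-1}h)=|\F|$, and each sum $\sum_{g,h\in\F}\overline\varphi(g^{-1}h)$ is real and nonnegative. Taking real parts and keeping only the trivial character gives $|\F|\ge n|\F|^2/|G|$.
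\end{proof}

When $G$ has a block system with blocks of size $q$, we write $\bar G$ for the group induced on the blocks and $K$ for the kernel of this action. As in \cite{HKK}, let $\alpha\colon(i,j)\mapsto(i,j+1)$ and $\beta_{\mathbf c}\colon(i,j)\mapsto(i+c_j,j)$. The first paragraph of the next proof is essentially in \cite{BMR}.

\begin{lemma}
\label{lem:affine}
Suppose that $K\ne1$ and $\rho(G)>1$. Then $V$ can be identified with $\FF_q\times\FF_p$ so that the blocks are $B_j=\FF_q\times\{j\}$, $\alpha\in G$, and each $g\in G$ has the form $(i,j)\mapsto(\lambda_ji+c_j,\bar g(j))$. Moreover:
\begin{enumerate}[(i)]
\itemsep=0pt
\item $C=\{\mathbf c\colon\beta_{\mathbf c}\in G\}$ is a nonzero cyclic code without full words;
\item the subspaces $C[j]=\{\mathbf c\in C\colon c_j=0\}$ are distinct hyperplanes of $C$;
\item the linear parts of the elements of $G$ form a group $\hat G\cong G/C$ of monomial matrices preserving $C$, and every diagonal matrix in $\hat G$ is scalar.
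\end{enumerate}
Here and below we identify $\mathbf c$ with $\beta_{\mathbf c}$.
\end{lemma}

\begin{proof}
As $p\nmid|K|$, there is $\alpha\in G$ of order $p$ permuting the blocks cyclically. No derangement $y$ of order $q$ lies in $K$, for otherwise Proposition~\ref{pro:known}(ii) would apply to the elements $y^i\alpha^j$. Let $M\le K$ be a minimal normal subgroup of $G$. It is transitive on every block. Suppose that $M=T^n$ with $T$ nonabelian simple. Then $q$ divides $|T|$, and since $q^2\nmid q!$, exactly one factor acts nontrivially on any given block. A product of elements of order $q$, one from each factor, is then a derangement of order $q$. Hence $M$ is abelian and regular on each block.

Label one block by $\FF_q$ so that $M$ acts on it by translations, and transport the labels by $\alpha$. Since $G$ normalizes $M$, its elements have the stated form. Part (i) follows, because a full word is a derangement of order $q$.

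A $G$-invariant equivalence relation on the $p$ blocks is either trivial or universal. If all $C[j]$ were equal, every nonzero word would be full. This gives (ii). For (iii), call $j$ and $j'$ equivalent if $\lambda_j=\lambda_{j'}$ for all diagonal matrices in $\hat G$. If this relation were trivial, the common eigenspaces of these matrices would be the coordinate axes. Then $C$ would be a sum of axes, and so $C=\FF_q^p$, contrary to (i).
\end{proof}

\section{Cyclic codes and groups with intersection density $q/e$}
\label{sec:codes}

The {\em spectrum} of a cyclic code $C$ of length $p$ is the set of $s\in\FF_p$ such that $(\zeta^{sj})_j$ lies in $C\otimes\overline{\FF}_q$. This gives an inclusion-preserving bijection between cyclic codes and subsets of $\FF_p$ closed under multiplication by $q$. The dimension of a code is the size of its spectrum, and a multiplier preserves a code if and only if it preserves the spectrum. The code $C_e$ has spectrum $\la q\ra T_e$.

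The spectra $\{0\}$ and $\FF_p^*$ belong to the repetition code and the zero-sum code. Both codes have full words, for example $(1,1,-2,1,-1,\dots,1,-1)$ in the second case. Hence
\begin{equation}
\label{eq:full}
\textrm{$C\neq0$ has a full word if $\dim C\ge p-1$ or if $q$ is a primitive root modulo $p$.}
\end{equation}

Special cases of the next formula appear in \cite{HKK,BMR,MR}.

\begin{proposition}
\label{pro:density}
If $C$ has no full word, then $\rho(G(C,L))=\max\{1,q/e(L)\}$.
\end{proposition}

\begin{proof}
Put $e=e(L)$. Each value of $\lambda$ that occurs in $L$ is paired with exactly $e$ values of $m$. If $\ell$ values of $\lambda$ occur, then a point stabilizer has order $\ell e|C|/q$.

Let $\F$ be intersecting, and consider its elements \eqref{eq:GCL} with a given $\lambda$. Two of them with the same $m$ have the same $b$. So if only one $m$ occurs among them, there are at most $|C|$ of them. Otherwise, for each $m$ that occurs, fix one of them, $g'$, with $m'\ne m$. An element with parameters $m$ and $b$ can agree with $g'$ only on the block $B_j$ with $mj+b=m'j+b'$, and this forces $c_j=c'_j$. So there are at most $|C|/q$ elements for each $m$. Thus $|\F|\le\ell|C|\max\{1,e/q\}$, which is the required upper bound.

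Conversely, choose one $m$ for each $\lambda$, take $b=0$, and let $\mathbf c$ range over $C$. Two of these $\ell|C|$ elements with different $\lambda$ agree at a point of $B_0$. Two with the same $\lambda$ agree somewhere because $C$ has no full word. Hence the density is at least $q/e$.
\end{proof}

\begin{proposition}
\label{pro:solv}
In the situation of Lemma~\ref{lem:affine}, suppose that $\bar G$ is solvable. Then, after relabelling, $G=G(C,L)$ for some $L$ with $e(L)<q$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:affine}(iii), $\hat G$ is a central extension of $\bar G\le\AGL(1,p)$ by a group of order dividing $q-1$. So it has a normal Sylow $p$-subgroup, and $C\la\alpha\ra$ is normal in $G$. The Frattini argument gives $G=CN$, where $N=N_G(\la\alpha\ra)$.

The relation $g\alpha=\alpha^mg$ shows that each $g\in N$ has the form $(i,j)\mapsto(\lambda i+t,mj+b)$, with $\lambda$ and $t$ independent of $j$. The orbits of $\la\alpha\ra$ have size $p$ and are permuted by $N$, so $N$ is intransitive by Proposition~\ref{pro:known}(iii). The maps $i\mapsto\lambda i+t$ therefore form an intransitive subgroup of $\AGL(1,q)$. Such a subgroup has a fixed point, which we may take to be $0$. Then $t=0$ throughout $N$, and $G=G(C,L)$. Finally, $e(L)<q$ by Proposition~\ref{pro:density}.
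\end{proof}

\section{Groups with a nonsolvable action on the blocks}
\label{sec:nonsolv}

The main case is $S=\SL(d,r)$ with $p=(r^d-1)/(r-1)$. A Sylow $p$-subgroup $P$ of $S$ has order $p$, and its normalizer has order $pd$. Let $\mu$ be the uniform distribution on the elements of order $p$. For every character $\varphi$,
\begin{equation}
\label{eq:singer}
\varphi(1)+(p-1)\varphi(\mu)=p\la\varphi|_P,1\ra\ge0.
\end{equation}

Suppose that $d\ge3$. For $\lambda\in\FF_r^*$, let $\mu_\lambda$ be the uniform distribution on the elements of $S$ with characteristic polynomial $(X-\lambda)f(X)$, where $f$ is irreducible of degree $d-1$. These elements fix exactly one projective point. Their conjugacy classes are represented by elements $g_t$, where $t$ is a root of $f$. Thus $t\in\FF_{r^{d-1}}$ has degree $d-1$ and norm $\lambda^{-1}$ over $\FF_r$. Each class corresponds to $d-1$ values of $t$ and has centralizer order $r^{d-1}-1$.

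The {\em Weil characters} of $S$ are the nontrivial constituent $\psi$, of degree $p-1$, of the permutation character on points, and the characters $\psi_\theta$ of degree $p$ induced from a point stabilizer. Here $\theta$ is a nontrivial character of $\FF_r^*$, and $\psi_\theta(g)$ is the sum of $\theta$ over the eigenvalues of $g$ at its fixed points. Thus
\begin{equation}
\label{eq:weil}
\psi(\mu)=-1,\qquad\psi(\mu_\lambda)=0,\qquad\psi_\theta(\mu)=0,\qquad\psi_\theta(\mu_\lambda)=\theta(\lambda).
\end{equation}

For $d=3$ we quote from \cite{SF} the following values of the nontrivial irreducible characters. Here $x$ has order $p$, $u$ is a unipotent element with one Jordan block, and $\Theta\ne\Theta^r$ is a character of $\FF_{r^2}^*$. The entry $*$ is not needed.
$$
\begin{array}{c|ccccccc}
\textrm{degree}&p-1&p&r^3&rp&(r+1)p&(r-1)p&(r-1)^2(r+1)\\ \hline
x&-1&0&1&0&0&0&*\\
g_t&0&\theta(\lambda)&-1&-\theta(\lambda)&0&-\Theta(t)-\Theta(t^r)&0\\
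u&0&1&0&0&1&-1&1
\end{array}
$$

\begin{lemma}
\label{lem:char}
Let $d\ge3$, $r\ge3$ and $(d,r)\ne(3,3)$. If $\varphi$ is a nontrivial irreducible character of $S$ that is not a Weil character, then for every $\lambda\in\FF_r^*$
$$
\varphi(1)+(p-1)\varphi(\mu)\ge p(r-1)|\varphi(\mu_\lambda)|.
$$
\end{lemma}

\begin{proof}
Let $d=3$, so that $r\ge5$. By the table and \eqref{eq:singer}, only the degree $(r-1)p$ needs an argument. The character $\Theta$ is nontrivial on the elements of norm $1$, so it sums to zero over the $r+1$ elements of norm $\lambda^{-1}$. At most two of these lie in $\FF_r$. Hence $|\varphi(\mu_\lambda)|\le4/(r-1)\le1$, as required.

Let $d\ge5$. By Tiep and Zalesskii \cite[Theorem~3.1]{TZ},
$$
\varphi(1)\ge\frac{(r^d-1)(r^{d-1}-r^2)}{(r-1)(r^2-1)}\ge pr^{d-3}.
$$
If $\nu$ is the uniform distribution on a union $X$ of conjugacy classes, then column orthogonality gives $\sum_\chi|\chi(\nu)|^2=|S|/|X|$, where $\chi$ runs over the irreducible characters. For $\mu$ this sum is $pd/(p-1)\le d+1$, so $|\varphi(\mu)|\le\sqrt d$. There are $1+r+\dots+r^{d-2}$ elements of norm $\lambda^{-1}$ in $\FF_{r^{d-1}}$. At most $r+\dots+r^{(d-1)/2}$ of them, and so fewer than half, lie in proper subfields. Hence $|\varphi(\mu_\lambda)|^2\le2(d-1)(r-1)$. It now suffices to check that
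$$
r^{d-3}\ge\sqrt d+(r-1)\sqrt{2(d-1)(r-1)}.
$$
If $d=5$, then $r\ge7$ because $121$, $341$ and $781$ are composite, and the right-hand side is at most $\sqrt5+(r-1)(r+7)/2\le r^2$. If $d\ge7$, it is at most $2\sqrt d\,r^{3/2}\le r^{d-3}$.
\end{proof}

\begin{proposition}
\label{pro:kernel}
Let $G$ be transitive of degree $pq$ with blocks of size $q$. If $K\ne1$ and $\bar G$ is nonsolvable, then $\rho(G)=1$.
\end{proposition}

\begin{proof}
Suppose that $\rho(G)>1$, and apply Lemma~\ref{lem:affine}. Let $S$ be the socle of $\bar G$. Its preimage in $\hat G$ is a central extension by scalars, so the derived subgroup $\hat S$ of this preimage is perfect. A scalar $\lambda$ in $\hat S$ has determinant $\lambda^p=1$, and hence $\lambda=1$. Thus $\hat S\cong S$. The preimage of $\hat S$ in $G$ is transitive. By Proposition~\ref{pro:known}(i) we may therefore assume that $G/C=S$. Then $C$ is a submodule of the $\FF_qS$-module induced from a linear character of a block stabilizer.

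\smallskip
{\em Step 1: $S=\SL(d,r)$, where $q\mid r$, $d\ge3$ and $(d,r)\ne(3,3)$.}

By \eqref{eq:full}, $p\ge11$ and $(p,q)\notin\{(11,7),(23,17),(23,19)\}$. Next, $S$ has no subgroup of order $pe$ with $e\ge q$ prime. Indeed, by Proposition~\ref{pro:solv} its preimage would be $G(C,L)$ with $|L|=e$ and $e(L)<q$, whereas $e\nmid q-1$ forces $e(L)=e$. This excludes $\PSL(2,11)$ and $M_{11}$, the group $M_{23}$ for $q\le11$, and $\SL(3,3)$ for $q=3$.

If $S=A_p$, or $S=M_{23}$ and $q=13$, then the block stabilizer is perfect. So the induced module is the permutation module. Its only nonzero proper submodules are the repetition code and the zero-sum code. This is well known for $A_p$ (see \cite{Mor}), and it holds for the doubly transitive group $M_{23}$ because $13\nmid|M_{23}|$. So $C$ has a full word, a contradiction.

Hence $S=\SL(d,r)$. As $p\ge11$, the derived subgroup of the stabilizer of a point $\la v\ra$ is the stabilizer of the vector $v$. So the induced module consists of the functions $f\colon\FF_r^d\setminus\{0\}\to\FF_q$ with $f(\lambda v)=\chi(\lambda)f(v)$, for a fixed homomorphism $\chi\colon\FF_r^*\to\FF_q^*$.

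Suppose that $q\nmid r$. Fix a hyperplane $W$ and a coset $A\ne W$ of it. The group $U$ of transvections fixing $W$ pointwise is regular on $A$. It acts nontrivially on $C$, since otherwise the simple group $S$ would act trivially and every nonzero word would be full. So $C\otimes\overline\FF_q$ contains an eigenvector of $U$ for a nontrivial character. Each nontrivial character of $U$ has a one-dimensional eigenspace in the induced module, and together these eigenspaces span the functions that vanish on $W$ and sum to zero on $A$. The stabilizer of $W$ permutes the nontrivial characters of $U$ transitively (for $d=2$, because $r$ is even). So $C$ contains all these functions, and in particular a word of weight $2$. By double transitivity, $\dim C\ge p-1$, contrary to \eqref{eq:full}. Thus $q\mid r$. Then $r$ is odd, so $d\ge3$.

\smallskip
{\em Step 2: a weight function.}

Let $\tilde\mu$ be the uniform distribution on the preimage in $G$ of the support of $\mu$. An element of $G$ lying over the support of $\mu_1$ fixes exactly one block, and acts on it by a translation because $\chi(1)=1$. Let $\tilde\mu_1$ be the uniform distribution on those such elements for which the translation is nontrivial. The class function
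$$
w=(p-1)\tilde\mu+p(q-1)\tilde\mu_1
$$
is supported on derangements and has sum $pq-1$. The images of $\tilde\mu$ and $\tilde\mu_1$ in $S$ are $\mu$ and $\mu_1$. Since $q\le r$, \eqref{eq:weil} and Lemma~\ref{lem:char} show that the characters of $G/C$ satisfy the inequality in Lemma~\ref{lem:ratio}.

Now let $\pi$ be an irreducible unitary representation of $G$ that is nontrivial on $C$. It has no nonzero $C$-fixed vector, so $\pi(\tilde\mu)=0$. Let $\Pi_j$ be the orthogonal projection onto the $C[j]$-fixed vectors. By Lemma~\ref{lem:affine}(ii), $C[j]+C[j']=C$ for $j\ne j'$, and so $\Pi_j\Pi_{j'}=0$.

Let $X_j$ be the set of elements lying over the support of $\mu_1$ that fix $B_j$ pointwise, and let $A_j$ be the average of $\pi$ over $X_j$. The set $X_j$ is invariant under left and right multiplication by $C[j]$. Hence $A_j=\Pi_jA_j\Pi_j$, and $\|\sum_jA_j\|\le1$. Choose $\mathbf c^{(j)}\in C$ with $j$-th entry $1$. The support of $\tilde\mu_1$ is the disjoint union of the sets $\beta_{s\mathbf c^{(j)}}X_j$, for $s\in\FF_q^*$ and $j\in\FF_p$, and these have equal size. Also $\sum_{s\in\FF_q}\pi(\beta_{s\mathbf c^{(j)}})\Pi_j=0$, since the image of this operator is fixed by $C$. Therefore
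$$
\pi(w)=\sum_j\sum_{s\ne0}\pi(\beta_{s\mathbf c^{(j)}})A_j=-\sum_jA_j.
$$
So the character $\varphi$ of $\pi$ satisfies $|\varphi(w)|\le\varphi(1)$. Lemma~\ref{lem:ratio} gives $\rho(G)=1$, a contradiction.
\end{proof}

The next result settles Conjecture~\ref{conj}(i) for imprimitive groups. The reduction to linear groups at the start of the proof is also in \cite{BMR}.

\begin{proposition}
\label{pro:faithful}
Let $G$ be transitive of degree $pq$ with blocks of size $q$. If $K=1$, then $\rho(G)=1$.
\end{proposition}

\begin{proof}
The socle $S$ of $G\cong\bar G$ is transitive on the blocks. If it is intransitive on $V$, its orbits are blocks of size $p$, and we are done. So we may assume that $G=S$ is nonabelian simple. The stabilizer $S_B$ of a block $B$ has a subgroup of index $q$. The groups $A_{p-1}$ ($p\ge7$), $M_{10}$ and $M_{22}$ have no such subgroup. If $S=\PSL(2,11)$, then $q=5$ and a subgroup of order $55$ is regular. As $A_5\cong\SL(2,4)$, we are left with $S=\SL(d,r)$.

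Here $S_B=U\rtimes\GL(d-1,r)$, where $U$ is an abelian minimal normal subgroup of order $r^{d-1}$. If $U$ acted nontrivially on $B$, it would be regular on $B$. Then $d=2$ and $r=q$, which is impossible since $r$ would be odd. So $U$ acts trivially on $B$.

\smallskip
{\em Case 1: $\SL(d-1,r)$ acts trivially on $B$.}

Then $q\mid r-1$, and $V$ is the set of orbits on nonzero vectors of the subgroup $R$ of index $q$ in $\FF_r^*$. The derangements are the matrices with no eigenvalue in $R$. The average of a character of $\FF_r^*$ over $\FF_r^*\setminus R$ is $1$, $0$ or $-1/(q-1)$.

If $d\ge3$, let $\nu$ be the average of the $\mu_\lambda$ over $\lambda\notin R$. By \eqref{eq:weil} and Lemma~\ref{lem:char}, the function $w=(p-1)\mu+p(q-1)\nu$ satisfies Lemma~\ref{lem:ratio}.

If $d=2$, let $\nu$ be the uniform distribution on the conjugates of the matrices $\mathrm{diag}(\lambda,\lambda^{-1})$, $\lambda\notin R$. Put $k=p(q-1)/2$ and $w=(r+k)\mu+k\nu$. The sum of $w$ is $pq-1$. Since $r$ is even, the nontrivial irreducible characters have degree $r$, $r+1$ or $r-1$. For degree $r$ we have $\varphi(\mu)=-1$ and $\varphi(\nu)=1$. For degree $r+1$ we have $\varphi(\mu)=0$ and $\varphi(\nu)\ge-2/(q-1)$. For degree $r-1$ we have $\varphi(\mu)=2/r$ and $\varphi(\nu)=0$. So Lemma~\ref{lem:ratio} applies again.

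\smallskip
{\em Case 2: $\SL(d-1,r)$ is transitive on $B$.}

Now $d\ge3$. If $(d,r)=(3,2)$, then $q=3$ and a subgroup of order $21$ is regular. If $(d,r)=(3,3)$, then $q=3$. Otherwise $\PSL(d-1,r)$ is a simple transitive group of degree $q$. Since $d-1$ is even, Proposition~\ref{pro:prime} gives $d=3$, and either $r=q\in\{5,7,11\}$, or $q=r+1$ and $r$ is a power of $4$. As $r^2+r+1$ is prime, $r=5$.

It remains to treat $d=3$ and $r=q\in\{3,5\}$. The element $u$ of the table fixes exactly one block, say $B$, and its image in $\GL(2,q)$ is a transvection. The conjugates of this transvection generate $\SL(2,q)$, so it acts on $B$ as a $q$-cycle. Thus $u$ is a derangement. Let $\nu$ be the uniform distribution on its class. By the table and \eqref{eq:singer}, the function $w=(p-1)\mu+p(q-1)\nu$ satisfies Lemma~\ref{lem:ratio}.
\end{proof}

\section{The remaining primitive groups}
\label{sec:prim}

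We take the three cases of Proposition~\ref{pro:prim} in turn.

\begin{proposition}
\label{pro:orth}
The groups $S=\Omega^\varepsilon(2d,2)$ in Proposition~\ref{pro:prim}(a) have density $1$.
\end{proposition}

\begin{proof}
Since $p$ and $q$ are prime, $(d,\varepsilon)$ is $(4,-1)$ or $(5,1)$, or else $d\ge8$. Neither $p^2$ nor $q^2$ divides $|S|=2^{d(d-1)}p\prod_{i=1}^{d-1}(2^{2i}-1)$. So all elements $x$ of order $p$ and $y$ of order $q$ are derangements. The element $x$ fixes no nonzero vector, and the fixed space of $y$ is an anisotropic plane. Their centralizers have orders $p$ and $3q$. Consequently $|\varphi(x)|\le\sqrt p$ and $|\varphi(y)|\le\sqrt{3q}$ for every irreducible character $\varphi$.

The group $S$ has exactly one irreducible character of each of the degrees
$$
a=\frac{(2^d-\varepsilon)(2^{d-1}+2\varepsilon)}3,\qquad b=\frac{2^{2d}-4}3,\qquad c=\frac{(2^d-\varepsilon)(2^{d-1}-\varepsilon)}3.
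$$
Every other nontrivial irreducible character has degree at least $2^{4d-10}$ if $d\ge8$ (see \cite{Ng}), at least $204$ if $d=4$, and at least $868$ if $d=5$ (see \cite{Atlas}). By uniqueness, the three characters are rational. Their values at $x$ and $y$ are congruent to their degrees modulo $p$ and $q$, respectively. Together with the bounds above, this shows that the values are $0,-1,0$ at $x$ and $-1,0,2$ at $y$.

Let $\nu_p$ and $\nu_q$ be the uniform distributions on the elements of order $p$ and $q$. Put $w=b\nu_p+a\nu_q$. Its sum is $a+b=pq-1$, and the three characters give $\varphi(w)=-a$, $-b$ and $2a$. Let $\varphi$ be any other nontrivial irreducible character. If $d\ge8$, then
$$
|\varphi(w)|\le pq\sqrt{3q}<2^{2d+(d+1)/2}\le\varphi(1).
$$
If $d=4$ or $5$, the tables in \cite{Atlas} give $|\varphi(\nu_p)|\le1$ and $|\varphi(\nu_q)|\le2$. So $|\varphi(w)|\le b+2a$, which is $152$ or $712$, respectively. In every case Lemma~\ref{lem:ratio} applies.
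\end{proof}

For the second family we use a geometric argument.

\begin{proposition}
\label{pro:baer}
For $q\ge5$, the group $\PSL(2,q^2)$ acting on the cosets of $\PGL(2,q)$ has density $1$.
\end{proposition}

\begin{proof}
Put $r=q^2$. Choose $\eta\in\FF_r^*$ with $\eta^q=-\eta$, and let
$$
\Lambda=\{t\in\FF_r\colon t^2\in\FF_q\}=\FF_q\cup\eta\FF_q.
$$
We call $\FF_q$ and $\eta\FF_q$ the {\em axes}. The set $\Lambda^*=\Lambda\setminus\{0\}$ is a group of order $2(q-1)$. Let $E=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. Let $\F$ be intersecting, and represent its elements by their lifts to $\SL(2,r)$. Quotients of elements of $\F$ are conjugate into $\PGL(2,q)$, and all elements of $\FF_q$ are squares in $\FF_r$. So for $g,h\in\F$:
\begin{enumerate}
\itemsep=0pt
\item[(T)] $\tr(g^{-1}h)\in\Lambda$;
\item[(U)] if $g^{-1}h=\pm(I+sE)$, then $s$ is a square in $\FF_r$.
\end{enumerate}
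We may replace $\F$ by $g_0\F h_0$ for any $g_0,h_0\in\PSL(2,r)$. By (T), a nontrivial quotient $g^{-1}h$ fixes one point of the projective line over $\FF_r$ if it is unipotent, and two points otherwise. Suppose for a contradiction that $|\F|>q^3-q$.

\smallskip
{\em Step 1: finding a large section.}

A {\em section} is a set $\{g\in\F\colon g(a)=b\}$, where $a$ and $b$ are points of the projective line. After a replacement as above, it consists of upper triangular matrices. We divide it into {\em rows} according to the value of $g_{11}^2$. Two distinct elements of the section are in the same row precisely when their quotient is unipotent.

Each row has at most $q$ elements. Indeed, by (U) the values $g_{12}/g_{11}$ in a row form a set $D$ whose differences are squares. For a nonsquare $\xi$, the sums $\delta+\xi\delta'$ with $\delta,\delta'\in D$ are then distinct, so $|D|^2\le r$.

There are at most $q+1$ rows. Indeed, by (T) each ratio $z$ of two values of $g_{11}^2$ has $z+z^{-1}\in\FF_q$, so $z^{q-1}=1$ or $z^{q+1}=1$. A set whose ratios all lie in the union of two subgroups is contained in a coset of one of them.

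Let $N$ be the size of a section, and let $A$ be the number of ordered pairs of distinct elements lying in a common row. Put $\kappa=q-1-2/(q-1)$. We claim that some section violates
\begin{equation}
\label{eq:section}
N^2\le(q+1)N+\kappa A.
\end{equation}
Let $u|\F|$ be the number of ordered pairs of distinct elements of $\F$ with unipotent quotient. An irreducible character of degree $r-1$ is $-1$ on nontrivial unipotent elements and $0$ on elements with exactly two fixed points. Its sum over all quotients is nonnegative, so $u\le r-1$. Summing over all $(a,b)$ gives
$$
\sum N=(r+1)|\F|,\qquad\sum A=u|\F|,\qquad\sum N^2=(r-1+2|\F|-u)|\F|.
$$
If \eqref{eq:section} always held, we would obtain $2|\F|\le(q+1)(r+1)+\kappa(r-1)=2(q^3-q)$. This proves the claim.

If a section has at most $q-1$ rows, then $N^2\le(q-1)(N+A)$ and $A\le(q-1)N$, which give \eqref{eq:section}. If all its rows are singletons, then $N\le q+1$ and \eqref{eq:section} holds. If exactly one row has size $n\ge2$, then $N\le n+q$, and as $q\ge5$,
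$$
N(N-q-1)\le(n+q)(n-1)\le\kappa n(n-1)=\kappa A.
$$
Hence there is a section $\F_0$ with at least $q$ rows, two of which have at least two elements. We take $\F_0$ to be the set of upper triangular elements of $\F$. Note that $|\F_0|\le q(q+1)$.

\smallskip
{\em Step 2: counting the other elements.}

Let $\la\,,\ra$ be the polar form of the quadratic form $\det$ on $2\times2$ matrices, so that $\la x,y\ra=\tr(x^{-1}y)$ if $\det x=1$. Each of the two lifts $y$ of an element of $\F\setminus\F_0$ defines a linear form $f=\la\cdot,y\ra$ on the upper triangular matrices. We have $f(E)=-y_{21}\ne0$. The form $f$ determines $y$, because $\det y=1$, and it takes values in $\Lambda$ on the lifts of $\F_0$. If $x$ and $x'$ come from different rows, then $f$ is determined by $f(x)$, $f(x')$ and $f(E)$.

Call $\delta\ne0$ a {\em difference} of a row if the row has lifts $x$ and $x+\delta E$. We use the following observation. For $\gamma\ne0$, the number of $z$ with $z,z+\gamma\in\Lambda$ is $2$ if $\gamma\notin\Lambda$. If $\gamma\in\Lambda$, the solutions are the $q$ elements of $\gamma\FF_q$.

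Suppose first that $\delta'/\delta\notin\Lambda$ whenever $\delta$ and $\delta'$ are differences of distinct rows. If all rows have size at most $2$, fix such $\delta$ and $\delta'$. There are $4(q-1)$ values of $f(E)$ for which one of $\delta f(E)$ and $\delta'f(E)$ lies in $\Lambda$, and each allows at most $2q$ forms. The other $(q-1)(q-3)$ values allow at most $4$ forms each. So
$$
|\F|\le6(q-1)^2+2(q+1)<q^3-q.
$$
If some row has three elements, then $f$ maps two of them to the same axis. So $\delta f(E)\in\Lambda$ for a difference $\delta$ of this row. There are at most $(2q-1)(2q-2)$ choices for the values of $f$ on two fixed elements of this row, and these values determine $f(E)$. A second row, with a difference $\delta'$, has $\delta'f(E)\notin\Lambda$ and so leaves at most two choices for $f$. Hence
$$
|\F|\le(2q-1)(2q-2)+q(q+1)=5q^2-5q+2<q^3-q.
$$

We may therefore assume that two distinct rows have lifts $x,\ x+E_1$ and $x',\ x'+\lambda E_1$, where $E_1\in\FF_r^*E$ and $\lambda\in\Lambda^*$. Let $W_0$ be the $\FF_q$-span of $x$, $x''=\lambda^{-1}x'$ and $E_1$, and put $\gamma=f(E_1)$. Each of the $(q-1)^2$ values $\gamma\notin\Lambda$ allows at most $4$ forms. So these values account for at most $2(q-1)^2$ elements of $\F\setminus\F_0$. Let $\F_1$ be the set of the remaining elements of $\F\setminus\F_0$. For these, $\gamma\in\Lambda^*$, and by the observation $f/\gamma$ maps $W_0$ into $\FF_q$.

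Suppose that some lift of an element of $\F_0$ is not in $\Lambda W_0$. Write it as $v+\eta v'$ with $v,v'\in W_0$ nonzero. Then $f/\gamma$ vanishes at $v$ or at $v'$, and takes the value $1$ at $E_1$. This leaves at most $2q$ choices for $f/\gamma$, so $|\F_1|\le2q(q-1)$. Again $|\F|\le5q^2-5q+2$. Hence all lifts of $\F_0$ lie in $\Lambda W_0$.

\smallskip
{\em Step 3: an elliptic quadric.}

We have $\det x,\det x''\in\FF_q$, and $E_1$ is singular and orthogonal to $W_0$. The determinant of a lift from a third row shows that $\la x,x''\ra\in\FF_q$. So $\det$ induces a nondegenerate $\FF_q$-valued form on $W_0/\FF_qE_1$. The rows give at least $q$ nonsingular projective points of this $2$-dimensional space, so the form is anisotropic.

Let $E_2$ be the singular matrix orthogonal to $x$ and $x''$ with $\la E_1,E_2\ra=1$. On $W=W_0\oplus\FF_qE_2$, the form $\det$ is $\FF_q$-valued and of elliptic type. For a lift $y$ of an element of $\F_1$, write $y/\gamma=v+sE_1+E_2$, with $v$ in the $\FF_r$-span of $x$ and $x''$. As $f/\gamma$ is $\FF_q$-valued on $W_0$, we get $v\in W_0$. Then $\det(y/\gamma)=\gamma^{-2}\in\FF_q$ gives $s\in\FF_q$. Thus $\F_0\cup\F_1$ is a set of nonsingular points of the projective space of $W$.

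Consider one of the $q^2+1$ singular points. Multiplying on both sides by elements of $\SL(2,r)$, we may assume that it is spanned by $E$. Its orthogonal complement $E^\perp$ in $W$ then consists of upper triangular matrices. The $\FF_q$-linear map $E^\perp/\FF_qE\to\FF_r$, $v\mapsto v_{11}$, is injective by anisotropy, and hence bijective. So $v_{11}$ is a nonsquare for exactly half of the $q+1$ tangent lines $\FF_qv+\FF_qE$ through this point. Since $v^{-1}(v+sE)=I+(s/v_{11})E$, each of these lines contains at most one point of $\F_0\cup\F_1$, by (U). Each of the other tangent lines contains at most $q$.

Every nonsingular point lies on $q+1$ tangent lines. Counting incidences gives $|\F_0\cup\F_1|\le(q^2+1)(q+1)/2$. Therefore
$$
|\F|\le\frac{(q^2+1)(q+1)}2+2(q-1)^2<q^3-q,
$$
a final contradiction.
\end{proof}

\begin{proposition}
\label{pro:psl2p}
The groups in Proposition~\ref{pro:prim}(c) have density at most $(q-1)/2$.
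\end{proposition}

\begin{proof}
A point stabilizer has order $p-1$, and the orders of its elements divide $(p-1)/2$. So two distinct elements of an intersecting set $\F$ agree at exactly two points of the projective line over $\FF_p$. Since no quotient has order $p$, at most $(p-1)/2$ elements of $\F$ take the same value at a given point. Counting the agreements with one fixed element of $\F$ gives $2(|\F|-1)\le(p+1)(p-3)/2$. Thus $|\F|/(p-1)\le(p-1)/4=(q-1)/2$.
\end{proof}

\section{Proofs of the main results}
\label{sec:proofs}

\begin{proofof}{Theorem~\ref{the:main}}
The density in (ii) is given by Proposition~\ref{pro:density}. Suppose that $\rho(G)>1$. If $G$ is primitive, then its socle is transitive, and (iii) follows from Propositions~\ref{pro:known}(i), \ref{pro:prim}, \ref{pro:orth}, \ref{pro:baer} and~\ref{pro:psl2p}. If $G$ is imprimitive, then its blocks have size $q$ by Proposition~\ref{pro:known}(iii). Propositions~\ref{pro:faithful} and~\ref{pro:kernel} show that $K\ne1$ and that $\bar G$ is solvable. So (ii) holds by Lemma~\ref{lem:affine} and Proposition~\ref{pro:solv}.
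\end{proofof}

\begin{proofof}{Theorem~\ref{the:main2}}
A cyclic regular group has density $1$. If $e<q$ and $C_e$ has no full word, then $G(C_e,1\times T_e)$ has density $q/e$. Conversely, let $G(C,L)$ be as in Theorem~\ref{the:main}(ii), and put $e=e(L)$. The spectrum of $C$ is nonempty, does not contain $0$, and is invariant under $\la q\ra T_e$. So $C$ contains the image of $C_e$ under a multiplier, and $C_e$ has no full word.

This determines the densities of imprimitive groups, and it determines $\I_{pq}$ whenever case (iii) is absent. The densities in case (iii) are less than $q$, so $I(pq)=q$ exactly when $C_1$ has no full word. Finally, $C_1\subseteq C_e$ for all $e$. So if $C_1$ has a full word and case (iii) is absent, then $I(pq)=1$.
\end{proofof}

The primes considered in \cite{HKK} yield a density in addition to the known values $q$ and $q/k$.

\begin{example}
\label{ex:half}
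{\rm Let $p=(q^k-1)/(q-1)$ with $k\ge5$. The words of $C_2$ are $(\mathrm{Tr}(a\zeta^j+b\zeta^{-j}))_j$, where $a,b\in\FF_{q^k}$ and $\mathrm{Tr}$ is the trace to $\FF_q$. For $(a,b)\ne(0,0)$, the sum of a nontrivial additive character of $\FF_q$ over the entries of this word is an average of Gauss sums or twisted Kloosterman sums. By Weil's bound its modulus is at most $2q^{k/2}$. So the word has at least $(p-2(q-1)q^{k/2})/q>0$ zero entries. Hence $q/2\in\I_{pq}$.}
\end{example}

\begin{proofof}{Corollary~\ref{cor:3p}}
For $q=3$, case (iii) of Theorem~\ref{the:main} does not occur. The first assertion follows from Theorem~\ref{the:main2} and $C_1\subseteq C_2$. By \eqref{eq:full}, $\I_{15}=\{1\}$. For $p=11$, the code $C_1$ is the dual of the ternary Golay code, with nonzero weights $6$ and $9$, while $C_2$ is the zero-sum code. So $\I_{33}=\{1,3\}$. For the prime $p=1093=(3^7-1)/2$, Example~\ref{ex:half} gives $\I_{3p}=\{1,\frac32,3\}$.
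\end{proofof}

\begin{remark}
\label{rem:open}
{\rm Two questions are not settled here. First, case (iii) of Theorem~\ref{the:main} would disappear if, for $p=2q-1$, every subset of $\PSL(2,p)$ whose elements pairwise agree at exactly two points of the projective line had size at most $p-1$. We have proved only the bound $(p-1)^2/4$. Second, Theorem~\ref{the:main2} reduces the determination of $I(pq)$, outside that case, to a question about the single code $C_1$. For $q=3$ this code has no full word whenever $3$ has odd order modulo $p$, which happens for infinitely many $p$ (see \cite{LY1}). For a fixed $q\ge5$ we do not know whether $I(pq)=q$ for infinitely many $p$.}
\end{remark}

\end{document}
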